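\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\setkomafont{title}{\normalfont\Large}
\title{Aleksandrov's variational lemma for valuations on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first variation of valuations on convex bodies along Wulff shapes. For every valuation whose derivative with respect to Minkowski addition is a weakly continuous measure, we compute both one-sided derivatives at an arbitrary body with interior points. No invariance or monotonicity is assumed. We then show that Aleksandrov's two-sided formula holds for such a valuation precisely if it is the sum of a constant and a signed Radon measure. As an application, we prove that a continuous translation invariant valuation has one-sided derivatives along all Wulff shapes if and only if it is locally Lipschitz, and we obtain a characterization of the volume.
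\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General background}
Let $n\ge2$ and write $\K^n$ for the set of non-empty compact convex subsets of $\R^n$, equipped with the Hausdorff metric. A function $\mu:\K^n\to\R$ is a \emph{valuation} if
\begin{align*}
\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\end{align*}
whenever $K$, $L$ and $K\cup L$ belong to $\K^n$. We denote the support function of $K$ by $h_K$ and the unit ball by $B$, and we refer to \cite{Schneider} for the theory of convex bodies.

Variational problems for convex bodies are complicated by the fact that a perturbation of a support function is usually not a support function. The standard remedy is to pass from $p\in C(\Sn)$ to its \emph{Wulff shape}
\begin{align*}
[p]:=\{x\in\R^n \ : \ \langle x,u\rangle\le p(u)\text{ for all }u\in\Sn\}.
\end{align*}
For the volume, this step does not affect the first variation:
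\begin{theorem}[Aleksandrov, see \cite{Schneider} Lemma 7.5.3]
\label{thm:Aleksandrov}
If $K\in\K^n$ has interior points and $f\in C(\Sn)$, then
\begin{align*}
\frac{d}{dt}\Big|_{0}\vol([h_K+tf])=\int_{\Sn}f\,dS_{n-1}(K),
\end{align*}
where $S_{n-1}(K)$ is the surface area measure of $K$.
\end{theorem}
Formulas of this type are the basis of the variational approach to Minkowski problems. Huang, Lutwak, Yang and Zhang \cite{HLYZ} proved one for the dual quermassintegrals, and their argument extends to measures with a continuous density \cite{GHWXY,KL}. They also pointed out that no such formula was known for the surface area or the other quermassintegrals.

The case of mixed volumes was settled very recently. A one-sided formula for perturbations that are convex on suitable normal cones is obtained in \cite{VarMixed}. In \cite{VarCriterion}, both one-sided derivatives are computed for every continuous perturbation, together with a criterion for their equality. The proof in \cite{VarCriterion} relies on Minkowski's inequality. A different method, based on the volumes of parallel sets, is used by Ghomi \cite{Ghomi} and by Wei and Zhang \cite{WZ} for certain variations of quermassintegrals in Euclidean and hyperbolic space.

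A general valuation satisfies no Minkowski inequality and is not given by a tube formula. Approximation does not help either, since differentiability is lost under uniform limits. This leaves two problems, which to our knowledge have not been treated before: to find the derivative of a general valuation along Wulff shapes, and to determine all valuations for which Aleksandrov's lemma is true.

\subsection{Results of the present paper}
We will solve these problems for valuations that are continuously differentiable with respect to Minkowski addition, and for all continuous translation invariant valuations. Let $\mathcal{M}(\Sn)$ be the space of finite signed Borel measures on $\Sn$.
\begin{definition}
\label{def:C1}
A continuous valuation $\mu$ is \emph{of class $C^1$} if there is a weak* continuous map $S_\mu:\K^n\to\mathcal{M}(\Sn)$ such that
\begin{align*}
\frac{d}{dt}\Big|_{0^+}\mu(K+tL)=\int_{\Sn}h_L\,dS_\mu(K)\quad\text{for all }K,L\in\K^n.
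\end{align*}
\end{definition}
Support functions span a dense subspace of $C(\Sn)$, so the \emph{first variation} $S_\mu$ is unique. We will see that this class contains the measures with continuous density and all monotone translation invariant valuations. It also contains all smooth valuations, for example smoothly weighted surface areas and the integrals of smooth functions against curvature measures.

If $K$ has interior points and $f\in C(\Sn)$, we set
\begin{align}
\label{eq:envelope}
f^K(u):=\min\left\{\int f\,dm \ : \ m\ge0,\ \int v\,dm(v)=u,\ \int h_K\,dm=h_K(u)\right\},
\end{align}
where $m$ runs through $\mathcal{M}(\Sn)$. If $u$ is an outer normal at $x\in\partial K$, the last condition says that $m$ is concentrated on the normal cone of $K$ at $x$. Thus $f^K$ is obtained by replacing $f$ on each normal cone by its largest sublinear minorant.

\begin{maintheorem}
\label{main:onesided}
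Let $\mu$ be a valuation of class $C^1$. If $K\in\K^n$ has interior points and $f\in C(\Sn)$, then
\begin{align*}
\frac{d}{dt}\Big|_{0^+}\mu([h_K+tf])=\int_{\Sn}f^K\,dS_\mu(K).
\end{align*}
\end{maintheorem}
The left derivative is obtained by applying this to $-f$. For mixed volumes, and hence for the quermassintegrals, the one-sided derivatives are those found in \cite{VarCriterion}, and we claim no novelty in this case. In Section \ref{sec:concave} we prove the result more generally for concave families of convex bodies.

Theorem \ref{main:onesided} is not an instance of the chain rule. The function $f^K$ may be discontinuous, in which case the difference quotients of the support functions do not converge uniformly, while the signed measures they are integrated against only converge weakly. We replace Minkowski's inequality by locality. If the formula failed, the error would be carried by pieces of convex bodies at infinitely many scales. A gliding hump argument assembles these pieces into uniformly bounded bodies whose first variations have arbitrarily large norm.

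Our second result shows that, among valuations, measures are the only possible setting for Aleksandrov's lemma. It is proved in Section \ref{sec:twosided}.
\begin{maintheorem}
\label{main:twosided}
For a valuation $\mu$ of class $C^1$ the following are equivalent:
\begin{enumerate}
\item For all $K\in\K^n$ with interior points and all $f\in C(\Sn)$,
\begin{align}
\label{eq:Aleksandrov}
\frac{d}{dt}\Big|_{0}\mu([h_K+tf])=\int_{\Sn}f\,dS_\mu(K).
\end{align}
\item For all such $K$ and $f$, the function $t\mapsto\mu([h_K+tf])$ is differentiable at $0$.
\item There are $c\in\R$ and a signed Radon measure $\nu$ on $\R^n$ such that $\mu(K)=c+\nu(K)$ for all $K\in\K^n$.
\end{enumerate}
\end{maintheorem}

In Section \ref{sec:Val} we turn to the space $\Val(\R^n)$ of continuous translation invariant valuations. Here the hypothesis of Theorem \ref{main:onesided} is also necessary.
\begin{maintheorem}
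\label{main:Val}
For $\mu\in\Val(\R^n)$ the following are equivalent:
\begin{enumerate}
\item For all $K\in\K^n$ with interior points and all $f\in C(\Sn)$, the function $t\mapsto\mu([h_K+tf])$ has a finite right derivative at $0$.
\item $\mu$ is locally Lipschitz with respect to the Hausdorff metric.
\item $\mu$ is of class $C^1$.
\end{enumerate}
Moreover, all these functions of $t$ are differentiable at $0$ if and only if $\mu=c_0+c_1\vol$ for some $c_0,c_1\in\R$.
\end{maintheorem}

\section{Valuations of class $C^1$}
Integrals without a specified domain are taken over $\Sn$. We write $|S|$ for the total variation measure of $S\in\mathcal{M}(\Sn)$ and set $\|S\|:=|S|(\Sn)$. A convex body is called \emph{smooth} if its boundary is smooth and has positive curvature. If $K$ is smooth, every smooth function that is $C^2$-close to $h_K$ is the support function of a smooth body.

\subsection{Basic properties and examples}
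\begin{lemma}
\label{lem:integrated}
If $\mu$ is of class $C^1$, then $\|S_\mu\|$ is bounded on bounded subsets of $\K^n$ and
\begin{align}
\label{eq:integrated}
\mu(L)-\mu(K)=\int_0^1\int(h_L-h_K)\,dS_\mu((1-s)K+sL)\,ds\quad\text{for all }K,L\in\K^n.
\end{align}
In particular, $\mu$ is Lipschitz on bounded subsets of $\K^n$. Conversely, a valuation that satisfies \eqref{eq:integrated} for some weak* continuous map $S_\mu$ is of class $C^1$.
\end{lemma}
\begin{proof}
The first claim follows from Blaschke's selection theorem and the uniform boundedness principle. The function $(a,b)\mapsto\mu(aK+bL)$ is continuous on $[0,\infty)^2$. Its right partial derivatives are the integrals of $h_K$ and $h_L$ against $S_\mu(aK+bL)$, so they are continuous as well. Hence the function is continuously differentiable on $(0,\infty)^2$, and integration along the segment from $(1,0)$ to $(0,1)$ gives \eqref{eq:integrated}. For the converse, apply \eqref{eq:integrated} to $K$ and $K+tL$.
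\end{proof}
Combining \eqref{eq:integrated} with the continuity of $S_\mu$, we obtain
\begin{corollary}
\label{cor:fixed}
Let $\mu$ be of class $C^1$ and $f\in C(\Sn)$. If $M_t,N_t\in\K^n$ converge to $K$ for $t\to0^+$ and $h_{N_t}-h_{M_t}=tf$, then
\begin{align*}
\lim_{t\to0^+}\frac{\mu(N_t)-\mu(M_t)}{t}=\int f\,dS_\mu(K).
\end{align*}
\end{corollary}

Let $\nc(K)$ denote the normal cycle of $K$, that is, the oriented Lipschitz submanifold of $\R^n\times\Sn$ formed by the boundary points of $K$ and their outer unit normals. As a current, it depends weakly continuously on $K$, and its mass is bounded on bounded subsets of $\K^n$, see \cite{AF}. A valuation is called \emph{smooth} if it has the form $K\mapsto\int_{\nc(K)}\omega$ for a smooth $(n-1)$-form $\omega$. By Stokes' theorem, this includes all measures with a smooth density. The following facts are well known; for the first variation of smooth valuations see \cite{BF}.
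\begin{proposition}
\label{prop:examples}
Smooth valuations are of class $C^1$. So is $\mu(K)=\int_Kw\,dx$ for $w\in C(\R^n)$, and in this case
\begin{align}
\label{eq:weighted}
\int f\,dS_\mu(K)=\int_{\partial K}f(u_K(x))\,w(x)\,d\mathcal{H}^{n-1}(x)
\end{align}
if $K$ has interior points, where $u_K$ is the almost everywhere defined outer unit normal.
\end{proposition}
\begin{proof}
Let $\alpha=\langle u,dx\rangle$ be the contact form on $\R^n\times\Sn$, which vanishes on normal cycles. By \cite{Rumin}, we can add a form $\alpha\wedge\xi$ to $\omega$ so that $d\omega=\alpha\wedge\eta$ for a smooth form $\eta$. Define a weak* continuous map $S_\mu$ by $\int f\,dS_\mu(K):=\int_{\nc(K)}f(u)\,\eta$. For smooth bodies $K,L$, the map $H(s,u):=((1-s)\nabla h_K(u)+s\nabla h_L(u),u)$ parametrizes the normal cycles of the bodies $(1-s)K+sL$, and $H^*\alpha=(h_L-h_K)\,ds$. Thus Stokes' theorem gives \eqref{eq:integrated} for smooth bodies, and the general case follows by continuity.

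For $\mu(K)=\int_Kw\,dx$, let $\int f\,dS_\mu(K)$ be the integral of $f(u)w(x)$ against the support measure $\Theta_{n-1}(K)$. This is continuous in $K$ by \cite{Schneider} Theorem 4.2.1 and agrees with \eqref{eq:weighted}. For smooth bodies, \eqref{eq:integrated} is the usual formula for integrals over moving domains, and it again extends by continuity.
\end{proof}

\subsection{Locality of the first variation}
For translation invariant valuations, the next result is a consequence of Alesker's theorem \cite{Alesker} that the distributions of Goodey and Weil \cite{GW} are supported on the diagonal. We give a direct proof that needs no invariance. The reduction to smooth bodies is the one used in \cite{Knoerr} Section 6.2.
\begin{proposition}
\label{prop:local}
Let $\mu$ be of class $C^1$. If $K,L\in\K^n$ satisfy $h_K=h_L$ on an open set $U\subset\Sn$, then $S_\mu(K)$ and $S_\mu(L)$ coincide on $U$.
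\end{proposition}
\begin{proof}
We first recall that $M\cup N$ is convex if $M,N\in\K^n$ and $\min(h_M,h_N)$ is convex on $\R^n$. Otherwise we may assume that $0\in\conv(M\cup N)\setminus(M\cup N)$. Then $\max(h_M,h_N)\ge0$, and there are $u,v$ with $h_M(u)<0$ and $h_N(v)<0$. On the segment $[u,v]$ the minimum is negative and $h_M-h_N$ changes sign. So $h_M=h_N<0$ at some point, which is a contradiction.

For the rest of the proof we identify bodies with their support functions. Let $h$ belong to a smooth body and let $f,g\in C^\infty(\Sn)$ be non-negative with disjoint supports. For small $s,t\ge0$, the support functions $h+tf$ and $h+sg$ have minimum $h$ and maximum $h+tf+sg$. The valuation property gives
\begin{align*}
\mu(h+sg+tf)-\mu(h+sg)=\mu(h+tf)-\mu(h),
\end{align*}
so Corollary \ref{cor:fixed} implies
\begin{align}
\label{eq:local}
\int f\,dS_\mu(h+sg)=\int f\,dS_\mu(h).
\end{align}
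Replacing $h$ by $h-sg$, we see that this also holds for small negative $s$. Arbitrary smooth functions $f,g$ with disjoint supports are differences of non-negative smooth functions supported in two disjoint open sets. By linearity in $f$, and by adding the two parts of $sg$ one after the other, \eqref{eq:local} holds for these functions too if $|s|$ is small.

Now let $f\in C_c^\infty(U)$. If $K$ and $L$ are smooth, we take $g=h_L-h_K$ and conclude that $s\mapsto\int f\,dS_\mu((1-s)K+sL)$ is locally constant on $[0,1]$, hence constant. In general, convolve $h_K$ and $h_L$ with a smooth probability density on $\mathrm{SO}(n)$ supported close to the identity, and add a small positive constant. The resulting smooth bodies approximate $K$ and $L$, and their support functions still agree near $\supp f$. Passing to the limit, we obtain $\int f\,dS_\mu(K)=\int f\,dS_\mu(L)$.
\end{proof}

\section{Concave families and Wulff shapes}
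\label{sec:concave}
A family $(K_t)_{0\le t\le t_0}$ in $\K^n$ is called \emph{concave} if $t\mapsto h_{K_t}(u)$ is concave for every $u\in\Sn$. We will deduce Theorem \ref{main:onesided} from the following result.
\begin{theorem}
\label{thm:concave}
Let $\mu$ be of class $C^1$ and let $(K_t)_t$ be a concave family such that $K:=K_0$ has interior points and $\|h_{K_t}-h_K\|_\infty=O(t)$. Then
\begin{align*}
\frac{d}{dt}\Big|_{0^+}\mu(K_t)=\int\frac{\partial}{\partial t}\Big|_{0^+}h_{K_t}\ dS_\mu(K).
\end{align*}
\end{theorem}
Translates of $\mu$ are again of class $C^1$, so we may assume that $0$ is an interior point of $K$. Until the end of the proof we write
\begin{align*}
h:=h_K>0,\qquad h_t:=h_{K_t},\qquad g_t:=\frac{h_t-h}{th}.
\end{align*}
The functions $g_t$ are continuous, and $|g_t|\le c$ for some $c>0$ independent of $t$. By concavity,
\begin{align}
\label{eq:monotone}
g_\tau\le g_t\quad\text{for }0<t\le\tau.
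\end{align}

\subsection{Interpolation between two scales}
Set $Q:=[-c,c]^2$, with coordinates $(y,z)$. Let $\A$ be the set of all $\Phi\in C^2(Q)$ that have a positive definite Hessian and satisfy
\begin{align*}
\partial_y\Phi>0,\qquad 0<\partial_z\Phi<1
\end{align*}
on $Q$. This is an open convex subset of $C^2(Q)$, and it is invariant under the addition of constants.
\begin{lemma}
\label{lem:bodies}
Let $\Phi\in\A$ and $0<\tau\le t_0$. For all sufficiently small $t>0$, the function
\begin{align*}
h\cdot\big(1+t\,\Phi(g_\tau,g_t)\big)
\end{align*}
is the support function of a convex body $K^\Phi_{\tau,t}$.
\end{lemma}
\begin{proof}
$\Phi$ is the supremum of its tangent planes $ay+bz+d$. The coefficients $(a,b,d)$ range over a compact set on which $a>0$ and $0<b<1$. We have
\begin{align*}
h\cdot\big(1+t(ag_\tau+bg_t+d)\big)=\Big(1-b-\frac{ta}{\tau}+td\Big)h+\frac{ta}{\tau}h_\tau+bh_t.
\end{align*}
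For small $t$, the three coefficients on the right are non-negative for all $(a,b,d)$. The given function is thus a bounded supremum of support functions.
\end{proof}
Note that $K^\Phi_{\tau,t}\to K$ for $t\to0^+$, and that convex combinations of functions in $\A$ correspond to Minkowski combinations of these bodies. We define an equivalence relation on $\A$ by writing $\Phi\sim\Phi'$ if
\begin{align*}
\lim_{\tau\to0^+}\ \limsup_{t\to0^+}\ \frac1t\left|\mu\big(K^{\Phi'}_{\tau,t}\big)-\mu\big(K^{\Phi}_{\tau,t}\big)\right|=0.
\end{align*}

\subsection{A gliding hump argument}
\begin{lemma}
\label{lem:hump}
Let $\Phi,\Phi'\in\A$ coincide outside a rectangle $R=[y_0,y_1]\times[z_0,z_1]\subset Q$. Assume that there is $\lambda\in\R$ such that both functions are larger than $\lambda$ on $R$ and at most $\lambda$ at the point $(y_1,y_1)$. Then $\Phi\sim\Phi'$.
\end{lemma}
\begin{proof}
For fixed $\tau$, Corollary \ref{cor:fixed} gives
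\begin{align*}
\mu\big(K^{\Phi}_{\tau,t}\big)-\mu\big(K^{\Phi-\lambda}_{\tau,t}\big)=t\lambda\int h\,dS_\mu(K)+o(t),
\end{align*}
and the same holds for $\Phi'$. We may therefore assume that $\lambda=0$. Set $\Phi_s:=(1-s)\Phi+s\Phi'$ and choose $0<\eta<m$ such that $\Phi_s\ge\eta$ on $R$ and $|\Phi_s|\le m$ on $Q$ for all $s\in[0,1]$. Consider the compact sets
\begin{align*}
A_{\tau,t}:=\{u\in\Sn \ : \ (g_\tau(u),g_t(u))\in R\}.
\end{align*}
The support functions of $K^\Phi_{\tau,t}$ and $K^{\Phi'}_{\tau,t}$ agree outside $A_{\tau,t}$, so \eqref{eq:integrated} implies
\begin{align*}
\frac1t\left|\mu\big(K^{\Phi'}_{\tau,t}\big)-\mu\big(K^{\Phi}_{\tau,t}\big)\right|\le2m\|h\|_\infty\sup_{s\in[0,1]}\big|S_\mu\big(K^{\Phi_s}_{\tau,t}\big)\big|(A_{\tau,t}).
\end{align*}
Suppose that $\Phi\not\sim\Phi'$. Then there is $\delta>0$ for which we can inductively choose positive numbers $\tau_1\ge t_1\ge\tau_2\ge t_2\ge\dots$ with $mt_{i+1}<\eta t_i$, as well as $s_i\in[0,1]$, such that $M_i:=K^{\Phi_{s_i}}_{\tau_i,t_i}$ and $A_i:=A_{\tau_i,t_i}$ satisfy
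\begin{align*}
|S_\mu(M_i)|(A_i)\ge\delta\quad\text{for all }i.
\end{align*}
We claim that
\begin{align}
\label{eq:strict}
h_{M_j}<h_{M_i}\quad\text{on }A_i\quad\text{for all }j\ne i.
\end{align}
Let $u\in A_i$. Then $h_{M_i}(u)\ge(1+\eta t_i)h(u)$. For $j>i$ we have $h_{M_j}(u)\le(1+mt_j)h(u)$, which is strictly smaller. For $j<i$, \eqref{eq:monotone} shows that
\begin{align*}
g_{\tau_j}(u)\le g_{t_j}(u)\le g_{\tau_i}(u)\le y_1.
\end{align*}
As $\Phi_{s_j}$ is increasing in both variables and $\Phi_{s_j}(y_1,y_1)\le0$, we obtain $h_{M_j}(u)\le h(u)$. This proves \eqref{eq:strict}.

Now set $L_N:=\conv(M_1\cup\dots\cup M_N)$, so that $h_{L_N}=\max_{i\le N}h_{M_i}$. By \eqref{eq:strict}, the sets $A_i$ are pairwise disjoint, and $h_{L_N}=h_{M_i}$ on an open neighborhood of $A_i$ for $i\le N$. Proposition \ref{prop:local} yields
\begin{align*}
\|S_\mu(L_N)\|\ge\sum_{i=1}^N|S_\mu(M_i)|(A_i)\ge N\delta.
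\end{align*}
However, $L_N\subset(1+mt_1)K$ for all $N$, which contradicts Lemma \ref{lem:integrated}.
\end{proof}

\begin{proposition}
\label{prop:chain}
Let $\epsilon>0$. If $\Phi_0,\Phi_1\in\A$ coincide on $\{(y,z)\in Q: z\le y+\epsilon\}$, then $\Phi_0\sim\Phi_1$.
\end{proposition}
\begin{proof}
Choose $\kappa,\Lambda>0$ such that $\Phi_0$ and $\Phi_1$ belong to the open convex set
\begin{align*}
\A':=\{\Phi\in\A \ : \ \partial_y\Phi<\Lambda\text{ and }\partial_z\Phi>\kappa\text{ on }Q\},
\end{align*}
and then choose $r>0$ with $\kappa(\epsilon-2r)>\Lambda r$. Cover the compact set $Z:=\{(y,z)\in Q:z\ge y+\epsilon\}$ by the interiors, relative to $Q$, of closed rectangles $R_1,\dots,R_J\subset Q$ that meet $Z$ and have sides of length at most $r$. Take smooth functions $\theta_j$ on $Q$ that vanish outside $R_j$ and sum to $1$ on $Z$. Then $\Delta:=\Phi_1-\Phi_0$ satisfies $\Delta=\sum_j\theta_j\Delta$.

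For $N\in\mathbb{N}$ consider the functions
\begin{align*}
\Phi_{k,j}:=\Phi_0+\frac kN\Delta+\frac1N(\theta_1+\dots+\theta_j)\Delta,\qquad 0\le k<N,\quad 0\le j\le J.
\end{align*}
Their $C^2$-distance to the compact segment $[\Phi_0,\Phi_1]\subset\A'$ is $O(1/N)$, so they all belong to $\A'$ if $N$ is large. We have $\Phi_{0,0}=\Phi_0$, $\Phi_{k,J}=\Phi_{k+1,0}$ and $\Phi_{N-1,J}=\Phi_1$. It is thus sufficient to show that $\Phi_{k,j-1}\sim\Phi_{k,j}$.

These two functions coincide outside $R_j=[y_0,y_1]\times[z_0,z_1]$. Both take the value $\lambda:=\Phi_0(y_1,y_1)$ at $(y_1,y_1)$, because $\Delta$ vanishes on the diagonal. As $R_j$ meets $Z$, every $(y,z)\in R_j$ satisfies $z-y_1\ge\epsilon-2r$ and $y_1-y\le r$. For either function $\Phi$ we obtain
\begin{align*}
\Phi(y,z)-\lambda=\big(\Phi(y,z)-\Phi(y_1,z)\big)+\big(\Phi(y_1,z)-\Phi(y_1,y_1)\big)\ge-\Lambda r+\kappa(\epsilon-2r)>0.
\end{align*}
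Hence Lemma \ref{lem:hump} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Let $0<\epsilon<1$. Choose a smooth convex function $\sigma$ on $\R$ that vanishes on $(-\infty,\epsilon]$ and satisfies $0\le\sigma'\le1$ and $\sigma(r)\ge r-2\epsilon$. Set
\begin{align*}
\Phi_0(y,z):=y+\frac\epsilon2\left(e^{y-c}+e^{z-c}\right),\qquad\Phi_1(y,z):=\Phi_0(y,z)+(1-\epsilon)\sigma(z-y).
\end{align*}
Both functions have a positive definite Hessian, and $\partial_y\Phi_i\ge\epsilon$ and $0<\partial_z\Phi_i\le1-\frac{\epsilon}{2}$ on $Q$. So they belong to $\A$, and $\Phi_0\sim\Phi_1$ by Proposition \ref{prop:chain}. For $(y,z)\in Q$ with $y\le z$ we have
\begin{align*}
|\Phi_0(y,z)-y|\le\epsilon,\qquad|\Phi_1(y,z)-z|\le(2c+3)\epsilon.
\end{align*}
For $t\le\tau$, the body $L_{\tau,t}:=(1-\frac t\tau)K+\frac t\tau K_\tau$ has the support function $h(1+tg_\tau)$, while $K_t$ has the support function $h(1+tg_t)$. By \eqref{eq:monotone} and the Lipschitz property in Lemma \ref{lem:integrated}, there is a constant $C$, independent of $\epsilon$ and $\tau$, such that
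\begin{align*}
\left|\mu\big(K^{\Phi_0}_{\tau,t}\big)-\mu(L_{\tau,t})\right|+\left|\mu\big(K^{\Phi_1}_{\tau,t}\big)-\mu(K_t)\right|\le C\epsilon t
\end{align*}
for all sufficiently small $t$. In addition, $\mu(L_{\tau,t})=\mu(K)+t\int hg_\tau\,dS_\mu(K)+o(t)$ by Corollary \ref{cor:fixed}. Since $\Phi_0\sim\Phi_1$, it follows that
\begin{align*}
\limsup_{\tau\to0^+}\ \limsup_{t\to0^+}\left|\frac{\mu(K_t)-\mu(K)}{t}-\int hg_\tau\,dS_\mu(K)\right|\le C\epsilon.
\end{align*}
For $\tau\to0^+$, the uniformly bounded functions $hg_\tau$ converge pointwise to $\frac{\partial}{\partial t}\big|_{0^+}h_t$. The claim follows by dominated convergence, as $\epsilon$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem 1}
It remains to differentiate the support function of a Wulff shape. This is a standard perturbation argument for linear programs; compare also \cite{VarMixed,VarCriterion}.
\begin{lemma}
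\label{lem:Wulff}
Let $K$ have interior points and let $f\in C(\Sn)$. For small $t\ge0$, the bodies $K_t:=[h_K+tf]$ form a concave family with $\|h_{K_t}-h_K\|_\infty=O(t)$, and $\frac{\partial}{\partial t}\big|_{0^+}h_{K_t}=f^K$.
\end{lemma}
\begin{proof}
We may assume that $h:=h_K>0$. The inclusion $(1-\lambda)K_s+\lambda K_t\subset K_{(1-\lambda)s+\lambda t}$ is immediate from the definition, and $(1-ct)K\subset K_t\subset(1+ct)K$ for $c:=\|f/h\|_\infty$. The polar body of $K_t$ is the convex hull of the points $v/(h+tf)(v)$, $v\in\Sn$, and its gauge function is $h_{K_t}$. Thus
\begin{align}
\label{eq:LP}
h_{K_t}(u)=\min\left\{\int(h+tf)\,dm \ : \ m\ge0,\ \int v\,dm(v)=u\right\}.
\end{align}
The measures admissible in \eqref{eq:envelope} form a weak* compact set containing the Dirac measure at $u$, so the minimum there is attained. Inserting a minimizer into \eqref{eq:LP}, we get $h_{K_t}(u)\le h(u)+tf^K(u)$.

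Conversely, let $m_t$ be a minimizer in \eqref{eq:LP}. The sublinearity of $h$ gives $\int h\,dm_t\ge h(u)$, so
\begin{align*}
\frac{h_{K_t}(u)-h(u)}{t}\ge\int f\,dm_t.
\end{align*}
The masses of the measures $m_t$ are bounded, and each of their weak* limit points for $t\to0^+$ is admissible in \eqref{eq:envelope}. Hence the lower limit of the right hand side is at least $f^K(u)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main:onesided}]
Combine Theorem \ref{thm:concave} and Lemma \ref{lem:Wulff}.
\end{proof}
To see that $f^K$ can be discontinuous, let $K\subset\R^3$ be polar to the convex hull of a circle centered at the origin and a segment that is orthogonal to its plane and has its midpoint $p$ on the circle. For $f=-1$ we have $f^K<-1$ in the direction of $p$, but $f^K=-1$ in the directions of all other points of the circle.

If $K$ has a unique outer unit normal at every boundary point, then $f^K=f$ for all $f$. We thus obtain
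\begin{corollary}
If $K$ has a $C^1$ boundary, then \eqref{eq:Aleksandrov} holds at $K$ for every valuation of class $C^1$ and every $f\in C(\Sn)$.
\end{corollary}

Theorem \ref{main:onesided} also holds for the Wulff shapes of continuous functions $p_t$ with $\|p_t-h_K-tf\|_\infty=o(t)$, since these bodies have distance $o(t)$ from $[h_K+tf]$. This covers the logarithmic and $L_p$ perturbations. By polarity, it also covers the families of convex hulls used in \cite{HLYZ}:
\begin{corollary}
Let $\mu$ be a smooth valuation, let $K$ contain $0$ in its interior and have the radial function $\rho_K$, and let $f\in C(\Sn)$. Then $t\mapsto\mu(\conv\{\rho_K(v)e^{tf(v)}v:v\in\Sn\})$ has one-sided derivatives at $0$.
\end{corollary}
\begin{proof}
The convex hull is the polar body of $[h_{K^\circ}e^{-tf}]$. The map $(x,u)\mapsto(u/\langle x,u\rangle,x/|x|)$ is a diffeomorphism of $\{\langle x,u\rangle>0\}$ that takes $\nc(L)$ to $\nc(L^\circ)$. Pulling back the form that defines $\mu$ and multiplying by a cut-off function, we obtain a smooth valuation that agrees with $L\mapsto\mu(L^\circ)$ near $K^\circ$. The preceding remark applies to this valuation.
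\end{proof}

\section{Two-sided derivatives}
\label{sec:twosided}
\subsection{Restrictions on the first variation}
Let us call a valuation $\mu$ of class $C^1$ \emph{facial} if, for every $n$-dimensional polytope $P$, the measure $S_\mu(P)$ is concentrated on the outer unit normals of the facets of $P$. By \eqref{eq:weighted}, measures with a continuous density are facial. A valuation is \emph{simple} if it vanishes on all bodies without interior points.
\begin{lemma}
\label{lem:facial}
A valuation of class $C^1$ that satisfies condition 2 in Theorem \ref{main:twosided} is facial.
\end{lemma}
\begin{proof}
Let $P$ be a simple $n$-dimensional polytope with facet normals $u_1,\dots,u_N$. Its normal cones are simplicial. So for $f\in C(\Sn)$ there is a unique function $If$ that is linear on each normal cone and agrees with $f$ at every $u_i$, and $I$ is a bounded linear operator on $C(\Sn)$.

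For $L\in\K^n$ and $t>0$ we have $[h_P+th_L]=P+tL$ and
\begin{align*}
[h_P-th_L]=\{x \ : \ x+tL\subset P\}=\{x \ : \ \langle x,u_i\rangle\le h_P(u_i)-th_L(u_i)\text{ for all }i\}.
\end{align*}
As $P$ is simple, the last polytope has the same normal cones as $P$ for small $t$ (see \cite{Schneider} Section 2.4), so its support function is $h_P-tIh_L$. By Corollary \ref{cor:fixed}, the equality of the one-sided derivatives means that
\begin{align*}
\int f\,dS_\mu(P)=\int If\,dS_\mu(P)
\end{align*}
for $f=h_L$. By linearity and density this holds for all $f\in C(\Sn)$. Hence $S_\mu(P)$ is concentrated on $\{u_1,\dots,u_N\}$. Any $n$-dimensional polytope is a limit of simple polytopes with the same facet normals, so the general case follows from the continuity of $S_\mu$.
\end{proof}

\begin{lemma}
\label{lem:simple}
If $\mu$ is facial, then $\mu-c$ is simple for some $c\in\R$.
\end{lemma}
\begin{proof}
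Let $F$ be an $(n-1)$-dimensional polytope in a hyperplane $H$ with unit normal $u$, and let $v\notin u^\perp$. The facet normals of the prism $F+[0,\epsilon v]$ belong to the closed set $\{\pm u\}\cup v^\perp$. Letting $\epsilon\to0$, we see that this set contains $\supp S_\mu(F)$. As $v$ was arbitrary, $\supp S_\mu(F)\subset\{\pm u\}$, and by continuity the same holds for every convex body in $H$. The support functions of any two such bodies agree at $\pm u$, so \eqref{eq:integrated} shows that $\mu$ is constant on the bodies contained in $H$. Since $n\ge2$, any two points lie in a common hyperplane. Thus the constant does not depend on $H$.
\end{proof}

\begin{proposition}
\label{prop:unique}
Let $\mu$ be facial and simple. If $\mu$ vanishes on all parallelotopes whose edges are parallel to the vectors of a fixed basis $v_1,\dots,v_n$, then $\mu=0$.
\end{proposition}
\begin{proof}
For an $(n-1)$-dimensional polytope $F$ with unit normal $u$, set $a(F,u):=S_\mu(F)(\{u\})$. If $F$ is the facet of a polytope $P$ with outer normal $u$, then $h_P=h_F$ near $u$, so $S_\mu(P)(\{u\})=a(F,u)$ by Proposition \ref{prop:local}. It is sufficient to show that $a=0$. Indeed, $S_\mu$ then vanishes on a dense set, so $\mu$ is constant by \eqref{eq:integrated} and therefore zero.

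If $\langle v,u\rangle>0$, then Definition \ref{def:C1}, applied to the prism $F+[-v,0]$ and the segment $[0,v]$, gives
\begin{align}
\label{eq:prism}
\frac{d}{dt}\Big|_{0^+}\mu(F+[-v,tv])=\langle v,u\rangle\,a(F,u).
\end{align}
We now use induction on $n$.

Let $n=2$. By \eqref{eq:prism}, $a(F,u)=0$ whenever $F$ is parallel to $v_1$ or $v_2$. Any other segment $F$, with either of its normals $u$, is the edge with outer normal $u$ of a triangle $T$ whose remaining edges are parallel to $v_1$ and $v_2$. The first variations of $T$ and its positive homothets are concentrated at $u$. For $p\in F$ we have $h_T(u)=\langle p,u\rangle$, so \eqref{eq:integrated} gives $\mu(T)=\mu(\{p\})=0$. This applies to all triangles of this kind, and in particular to $T+t(T-q)$, where $q$ is the vertex opposite to $F$. Differentiating at $t=0$, we obtain $(h_T(u)-\langle q,u\rangle)\,a(F,u)=0$, so $a(F,u)=0$.

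Let $n\ge3$, and call a basis \emph{good} if it has the property assumed for $v_1,\dots,v_n$. Given a good basis $v_1,\dots,v_n$, let $H$ be the span of $v_1,\dots,v_{n-1}$ and let $J\subset\R^n$ be any non-degenerate segment parallel to $v_n$. Then $\mu_J(F):=\mu(F+J)$ is a valuation of class $C^1$ on the convex bodies in $H$. Its first variation is given by
\begin{align*}
\int_{\Sn\cap H}f\,dS_{\mu_J}(F)=\int f(\pi u)\,dS_\mu(F+J)(u),
\end{align*}
where $\pi$ is the orthogonal projection onto $H$ and $f$ is extended to a $1$-homogeneous function. Each facet normal of a prism $F+J$ is projected to $0$ or to a positive multiple of a facet normal of $F$, so $\mu_J$ is facial. It is also simple, and $v_1,\dots,v_{n-1}$ is a good basis for it. By induction, $\mu_J=0$.

In particular, a good basis stays good if $n-1$ of its vectors are replaced by another basis of their span. As $n\ge3$, this includes all elementary operations on bases, so every basis is good. The previous paragraph now shows that $\mu$ vanishes on all prisms, and \eqref{eq:prism} implies $a=0$.
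\end{proof}

\subsection{Proof of Theorem 2}
Let $\rho_j$ be smooth probability densities on $\R^n$ with $\supp\rho_j\subset\frac1jB$. For a valuation $\mu$ of class $C^1$, the valuations
\begin{align*}
\mu_j(K):=\int_{\R^n}\mu(K+x)\rho_j(x)\,dx
\end{align*}
are of class $C^1$, with $S_{\mu_j}(K)=\int_{\R^n}S_\mu(K+x)\rho_j(x)\,dx$ in the weak* sense. For $j\to\infty$ we have $\mu_j(K)\to\mu(K)$, and $S_{\mu_j}(K)\to S_\mu(K)$ in the weak* topology. The norms $\|S_{\mu_j}\|$ are bounded on bounded sets, uniformly in $j$.

\begin{proof}[Proof of Theorem \ref{main:twosided}]
It is clear that 1 implies 2.

Assume 2. By Lemmas \ref{lem:facial} and \ref{lem:simple}, we may subtract a constant and suppose that $\mu$ is facial and simple. The same is then true for each $\mu_j$. For $y\in\R^n$, let $G(y)$ be the value of $\mu$ on the coordinate box with opposite vertices $0$ and $y$, multiplied by the sign of $y_1\cdots y_n$. Since $\mu$ is simple, $G$ is continuous, and the value of $\mu$ on any coordinate box is the alternating sum of the values of $G$ at its vertices. The same relation holds between $\mu_j$ and the smooth function $G_j:=\int_{\R^n}G(\cdot+x)\rho_j(x)\,dx$. With $w_j:=\partial_1\cdots\partial_nG_j$, we thus have
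\begin{align}
\label{eq:density}
\mu_j(K)=\int_Kw_j\,dx
\end{align}
for all coordinate boxes $K$. Both sides are facial and simple, so Proposition \ref{prop:unique} shows that \eqref{eq:density} holds for all $K\in\K^n$.

By \eqref{eq:weighted}, $\|S_{\mu_j}(rB)\|=\int_{\partial(rB)}|w_j|\,d\mathcal{H}^{n-1}$. Integrating over $r$, we see that $(w_j)_j$ is bounded in $L^1$ on every ball. After passing to a subsequence, $w_j\,dx$ and $|w_j|\,dx$ converge vaguely to Radon measures $\nu$ and $\bar\nu$. Then \eqref{eq:density} implies $\mu(K)=\nu(K)$ whenever $\bar\nu(\partial K)=0$. For arbitrary $K\in\K^n$, this applies to $K+rB$ for all but countably many $r>0$, as the boundaries of these bodies are disjoint. Letting $r\to0^+$, we obtain $\mu(K)=\nu(K)$, which proves 3.

Finally, assume 3, without loss of generality with $c=0$. Then \eqref{eq:density} holds with the smooth densities $w_j(x):=\int_{\R^n}\rho_j(y-x)\,d\nu(y)$. We may suppose that $h_K>0$, and we set $K_s:=[h_K+sf]$ for small $|s|$. To differentiate $\mu_j(K_s)$, we argue as in \cite{HLYZ,KL}. The radial function
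\begin{align*}
r_s(v)=\min\left\{\frac{(h_K+sf)(u)}{\langle u,v\rangle} \ : \ u\in\Sn,\ \langle u,v\rangle>0\right\}
\end{align*}
of $K_s$ is Lipschitz in $s$, uniformly in $v$. Every minimizer $u$ is an outer normal of $K_s$ at $r_s(v)v$. For fixed $s$, the minimizer is therefore unique for almost all $v$, and for these $v$ we have $\partial_sr_s(v)=f(u)/\langle u,v\rangle$. The surface element of $\partial K_s$ is $r_s(v)^{n-1}\langle u,v\rangle^{-1}dv$. So polar coordinates, dominated convergence and \eqref{eq:weighted} give $\frac{d}{ds}\mu_j(K_s)=\int f\,dS_{\mu_j}(K_s)$. We integrate over $s$ and let $j\to\infty$ to obtain
\begin{align*}
\mu(K_t)-\mu(K)=\int_0^t\int f\,dS_\mu(K_s)\,ds
\end{align*}
for small $|t|$. The inner integral is continuous in $s$, so 1 follows.
\end{proof}

\section{Translation invariant valuations}
\label{sec:Val}
Let $\mathcal{D}\subset C(\Sn)$ be the space of differences of support functions, which contains $C^\infty(\Sn)$. By McMullen's theorem (\cite{McMullen}, see also \cite{Schneider} Section 6.3), every $\mu\in\Val(\R^n)$ can be written as $\mu(K)=\sum_{k=0}^n\bar\mu_k(K,\dots,K)$, where $\bar\mu_k:(\K^n)^k\to\R$ is continuous, symmetric and Minkowski linear in each argument. As in \cite{GW}, we regard $\bar\mu_k$ as a multilinear form on $\mathcal{D}$. For $K\in\K^n$ and $f\in\mathcal{D}$ set
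\begin{align*}
\Lambda_K(f):=\sum_{k=1}^nk\,\bar\mu_k(h_K,\dots,h_K,f).
\end{align*}
Then $\Lambda_K(f)$ is continuous in $K$, and $\Lambda_{aK+bL+M}(f)$ is a polynomial of degree less than $n$ in $a,b\ge0$. If $h_K+tf$ is a support function for small $t\ge0$, then $\Lambda_K(f)$ is the right derivative of $\mu([h_K+tf])$ at $0$. We write
\begin{align*}
\|\Lambda_K\|:=\sup\{|\Lambda_K(f)| \ : \ f\in C^\infty(\Sn),\ \|f\|_\infty\le1\}\in[0,\infty].
\end{align*}

\begin{lemma}
\label{lem:Baire}
Let $\mu\in\Val(\R^n)$. Assume that $\mu([h_K+tf])-\mu(K)=O(t)$ for $t\to0^+$ whenever $K$ has interior points and $f\in C(\Sn)$. Then $\mu$ is of class $C^1$.
\end{lemma}
\begin{proof}
Let $K\in\K^n$ and $M:=K+B$. For $m\in\mathbb{N}$, consider the set of all $f$ in the closed unit ball of $C(\Sn)$ such that
\begin{align*}
|\mu([h_M+tf])-\mu(M)|\le mt\quad\text{for all }0\le t\le\tfrac12.
\end{align*}
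These sets are closed, because the Wulff shapes depend continuously on $f$ (\cite{Schneider} Lemma 7.5.2). By assumption they cover the unit ball, so by Baire's theorem one of them contains an open ball of $C(\Sn)$. If $f$ is a smooth function in this open ball, then $h_M+tf=h_K+(1+tf)$ is a support function for small $t$, and hence $|\Lambda_M(f)|\le m$. As smooth functions are dense, $\|\Lambda_{K+B}\|<\infty$.

The function $K\mapsto\|\Lambda_{K+B}\|$ is thus finite and lower semi-continuous on the complete metric space $\K^n$. Using Baire's theorem again, we find that it is bounded on a neighborhood of some $K_0\in\K^n$. Given $R>0$, there is $s_0>0$ such that $(1-s)K_0+sK$ belongs to this neighborhood for all $K\subset RB$ and $0\le s\le s_0$. Polynomial interpolation in $s$, evaluated at $s=1$, shows that $\|\Lambda_{K+B}\|$ is bounded on $\{K\subset RB\}$ for every $R$. Interpolating the polynomial $r\mapsto\Lambda_{K+rB}(f)$ at $r=1,\dots,n$ and evaluating at $r=0$, we see that the same is true for $\|\Lambda_K\|$.

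Consequently, the restriction of $\Lambda_K$ to $C^\infty(\Sn)$ is given by a measure $S_\mu(K)$. The uniform bound and the continuity of $K\mapsto\Lambda_K(f)$ for smooth $f$ show that $S_\mu$ is weak* continuous. The identity $\Lambda_K(h_L)=\int h_L\,dS_\mu(K)$ holds for smooth bodies $L$, and by continuity for all $L\in\K^n$. Thus $\mu$ is of class $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Val}]
Condition 3 implies 1 by Theorem \ref{main:onesided}, and it implies 2 by Lemma \ref{lem:integrated}. Each of 1 and 2 implies the hypothesis of Lemma \ref{lem:Baire}, in the second case by Lemma \ref{lem:Wulff}. So the three conditions are equivalent.

If all two-sided derivatives exist, then $\mu$ is of class $C^1$, and Theorem \ref{main:twosided} gives $\mu=c_0+\nu$. The Radon measure $\nu$ is translation invariant, so it is a multiple of the Lebesgue measure. The converse is Theorem \ref{thm:Aleksandrov}.
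\end{proof}

\begin{corollary}
If $\mu\in\Val(\R^n)$ is monotone with respect to inclusion, then $\mu$ is of class $C^1$. In particular, it satisfies the formula in Theorem \ref{main:onesided}.
\end{corollary}
\begin{proof}
If $K,L\subset RB$ have Hausdorff distance $\delta$, then $\mu(L)-\mu(K)\le\mu(K+\delta B)-\mu(K)$. The right hand side is a polynomial in $\delta$ without constant term, whose coefficients are bounded in terms of $\mu$ and $R$. Exchanging $K$ and $L$, we see that $\mu$ is locally Lipschitz.
\end{proof}

The conditions in Theorem \ref{main:Val} are not automatic. For $n=2$ and $\zeta\in C(S^1)$, the valuation $\mu(K)=\int\zeta\,dS_1(K)$ has $\Lambda_K=\zeta''+\zeta$ in the sense of distributions. It therefore admits one-sided derivatives along all Wulff shapes if and only if $\zeta''$ is a measure.

\end{document}
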